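\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}

\begin{document}

\title[Nonexistence of sweeping processes and gradient flows]{Monotonicity of the normal cone and nonexistence of sweeping processes and gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hilbert space, hypomonotonicity of the normal cone makes the sweeping process solvable without any compactness assumption. We show that this fails in the classical uniformly convex and uniformly smooth spaces, already for convex sets. In $\ell_p$ and $L_p$, $p\ne2$, we construct a Lipschitz moving convex set whose sweeping process has no solution on any time interval. We also construct a convex Lipschitz $C^1$ function whose gradient flow does not exist for a generic initial point and is global for no initial point. Among $\ell_q$-sums of finite-dimensional spaces we find exactly those in which every convex function has a gradient flow.
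\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space that is uniformly convex and uniformly smooth, $\delta_X$ and $\rho_X$ are its moduli of convexity and smoothness, and $B$ is its closed unit ball. The duality map $J\colon X\to X^*$ is determined by $\pr{Jx}{x}=\norm{x}^2=\norm{Jx}^2$. We write $d_A$ for the distance to a set $A$. If $K$ is nonempty, closed and convex, then $P_Kx$ is the point of $K$ nearest to $x$, and $P_K$ is called the \emph{metric projection} onto $K$. The \emph{normal cone} $N(x,A)$ at $x\in A$ consists of the functionals $p$ such that $\pr{p}{a-x}\le o(\norm{a-x})$ as $a\to x$ in $A$.

\begin{definition}[\cite{CSW}]
A closed set $A$ is \emph{proximally smooth} with constant $R$ if $d_A$ is of class $C^1$ on $\{x: 0<d_A(x)<R\}$.
\end{definition}

\begin{known}[\cite{CSW,PRT}]\label{thA}
A closed subset $A$ of a Hilbert space is proximally smooth with constant $R$ if and only if
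\begin{equation}\label{hypo}
\pr{p_2-p_1}{x_2-x_1}\ge-\norm{x_2-x_1}^2/R
\end{equation}
for all $x_i\in A$ and all unit $p_i\in N(x_i,A)$, $i=1,2$.
\end{known}

Banach space versions of this theorem were studied by Bernard, Thibault and Zlateva \cite{BTZ} and by G.M.~Ivanov \cite{Iv}. Ivanov showed that an inequality of type \eqref{hypo} is necessary for proximal smoothness when the square is replaced by $\rho_X$, and sufficient when it is replaced by $\delta_X$, up to constants. He also showed that one function can serve both purposes only if $\delta_X(t)\asymp\rho_X(t)\asymp t^2$.

One of the main uses of the hypomonotonicity inequality \eqref{hypo} is the following evolution problem, due to Moreau.

\begin{definition}
Let $C(t)$ be nonempty closed sets that depend on $t$ in a Lipschitz way with respect to the Hausdorff metric. A \emph{solution of the sweeping process} on an interval is an absolutely continuous curve $x$ such that
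\begin{equation}\label{sweep}
x(t)\in C(t)\ \text{ for all } t,\qquad -J\dot x(t)\in N(x(t),C(t))\ \text{ for almost all } t.
\end{equation}
\end{definition}

\begin{known}[\cite{Mo,CG,ET}]\label{thB}
In a Hilbert space, let the sets $C(t)$, $t\in[0,T]$, be convex or, more generally, proximally smooth with a common constant. Then \eqref{sweep} has a unique solution starting at any given point of $C(0)$.
\end{known}

Here \eqref{hypo} gives a Gronwall estimate, which shows that the approximations obtained by successive metric projections form a Cauchy sequence. In the same way, monotonicity gives a solution of the \emph{gradient flow} equation
\begin{equation}\label{flow}
-J\dot x(t)\in\partial f(x(t)),\qquad x(0)=x_0\in\operatorname{dom}f,
\end{equation}
for every lower semicontinuous convex function $f$ on a Hilbert space \cite{Br}.

In Banach spaces the standard existence theorems use compactness instead. See Bernicot and Venel \cite{BV} for the sweeping process, and Colli \cite{Co} and Ambrosio, Gigli and Savar\'e \cite{AGS} for gradient flows. It is natural to ask whether compactness can be dropped, at least for convex sets and functions, since their normal cones and subdifferentials are monotone in every space. Ohta and Sturm \cite{OS} showed that convex gradient flows in normed spaces need not be contractive, so the Hilbert space proof does not carry over. Dieudonn\'e \cite{Di} and Godunov \cite{Go} found continuous vector fields without integral curves in infinite dimensions. Their examples do not answer the question, as Theorem \ref{thB} already shows. We know of no earlier example of nonexistence for \eqref{sweep} or \eqref{flow} with convex data in a uniformly convex and uniformly smooth space.

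In this paper we show that compactness cannot be dropped. Convex sets satisfy every inequality of type \eqref{hypo}, so no condition of this type can give an existence theorem in the spaces that we consider.

\section{Main results}

The obstruction to existence is the following property, which no Hilbert space has.

\begin{definition}
We call $X$ \emph{expansive} if there are closed subspaces $V_1,\dots,V_m$, a closed infinite-dimensional subspace $Y$ and a number $\la>1$ such that
$$P_{V_m}\cdots P_{V_1}y=\la y\qquad\text{for all } y\in Y.$$
\end{definition}

A space that contains an isometric copy of an expansive space is itself expansive.

\begin{theorem}\label{th1}
Let $X$ be expansive. Then there is a $1$-Lipschitz family of nonempty closed convex sets $C(t)\subset3B$, $t\in\R$, with $C(0)=\{0\}$, such that \eqref{sweep} has no solution on $[0,\e]$ for any $\e>0$.
\end{theorem}

\begin{theorem}\label{th2}
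A uniformly convex and uniformly smooth space of any of the following types is expansive:
\begin{enumerate}
\item a Bochner space $L_q(\mu;E)$ with $\dim L_q(\mu)=\infty$ that is not a Hilbert space, in particular $\ell_p$ and $L_p$ for $p\ne2$;
\item the $\ell_p$-sum of three copies of an infinite-dimensional space, $p\neq 2$;
\item a space of compact operators on $\ell_2$, containing those of finite rank, whose norm is unitarily invariant and is not a multiple of the Hilbert--Schmidt norm on the operators of finite rank;
\item a rearrangement invariant function space on $[0,1]$ that is not $L_2$ with an equivalent norm.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $X=L_q(\mu;E)$ and $\dim L_q(\mu)=\infty$. The sweeping process is solvable for all Lipschitz families of convex sets in $X$ and all admissible initial points if and only if $X$ is a Hilbert space.
\end{corollary}

In $\ell_p$ and $L_p$ existence fails in a much stronger sense, even for smooth autonomous problems.

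\begin{definition}
A \emph{descent curve} of a $C^1$ function $f$ is an absolutely continuous curve $x$ such that $-J\dot x(t)=\gamma(t)f'(x(t))$ with some $\gamma(t)\ge0$ for almost all $t$.
\end{definition}

This notion covers the solutions of \eqref{flow} and of the doubly nonlinear equation $|u_t|^{p-2}u_t+f'(u)=0$ in $L_p$.

\begin{theorem}\label{th3}
Suppose that there is a norm-one projection of $X$ onto an isometric copy of a space $\ell_q(E)$ that is not a Hilbert space. Then the following hold.
\begin{enumerate}
\item There is a Lipschitz family of nonempty bounded closed convex sets $C(t)$, $t\in\R$, such that \eqref{sweep} has no solution on any nondegenerate interval.
\item There are a convex Lipschitz function $f\in C^1(X)$, a unit vector $e$ and a dense $G_\delta$ set $G=G+\R e$ such that
\begin{itemize}
\item[(a)] $f(x+te)=f(x)-t$ for all $x$ and $t$, so that $\norm{f'}\ge1$ everywhere;
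\item[(b)] every descent curve of $f$ that starts in $G$ is constant;
\item[(c)] for every $x_0\in X$, the lengths of the descent curves of $f$ that start at $x_0$ are bounded.
\end{itemize}
\end{enumerate}
\end{theorem}

For $p\ne2$ the theorem applies to $\ell_p$ and $L_p$, to the Schatten class $S_p$ (use diagonal operators), and to the Sobolev spaces $W^{k,p}$ with their usual norms (use functions with disjoint supports).

\begin{corollary}
Under the assumption of Theorem \ref{th3}, problem \eqref{flow} for the function $f$ has no local solution if $x_0\in G$, and it has no solution on $[0,\infty)$ for any $x_0$. The same is true for the sweeping process by the convex set $C(t)=\{f\le0\}+te$, which has a $C^1$ boundary and moves with constant velocity: there is no local solution starting in $G\cap\partial C(0)$, and there is no solution on $[0,\infty)$.
\end{corollary}

Indeed, the solutions of both problems are descent curves of $f$. The former have speed at least $1$, and the latter satisfy $f(x(t))\le-t$.

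Existence without compactness is nevertheless not confined to Hilbert spaces. For a smooth space $E$ put
$$a(E)=\sup\bigl\{|\pr{Jx}{y}-\pr{Jy}{x}| : x,y\in E,\ \norm{x}\le1,\ \norm{y}\le1\bigr\}.$$

\begin{theorem}\label{th4}
Let $X=\bigl(\sum_{k=1}^\infty E_k\bigr)_{\ell_q}$, where the spaces $E_k$ are nonzero and finite-dimensional. The following statements are equivalent:
\begin{enumerate}
\item problem \eqref{flow} has a solution on $[0,T]$ for every lower semicontinuous convex function $f\colon X\to(-\infty,+\infty]$, every $x_0\in\operatorname{dom}f$ and every $T>0$;
\item $q=2$ and $a(E_k)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In contrast to the result of \cite{Iv}, isomorphism to a Hilbert space is not the dividing line. Let $E$ be a non-Euclidean three-dimensional space whose sphere is smooth and positively curved. Theorem \ref{th3} applies to $\ell_2(E)$, although both moduli of this space are of power type $2$ and its norm may be arbitrarily close to a Hilbert norm. On the other hand, let $E_k=\ell_{p_k}^{n_k}$, where $p_k\to2$ and $n_k^{|1/2-1/p_k|}\to\infty$. The $\ell_2$-sum of these spaces satisfies the conditions of Theorem \ref{th4} and is not isomorphic to a Hilbert space.
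\end{remark}

We do not obtain a description of all spaces in which the convex sweeping process is solvable. We expect the following.

\begin{conjecture}
If $X$ is infinite-dimensional and Theorem \ref{thB} gives a correct existence statement for convex sets in $X$, then $X$ contains a subspace isomorphic to $\ell_2$.
\end{conjecture}

\section{Preliminaries}

We use the following standard facts. An absolutely continuous curve in $X$ is differentiable almost everywhere and is the integral of its derivative. For a nonempty closed convex set $K$, the function $d_K$ is convex, it is of class $C^1$ outside $K$, and $\norm{d_K'}=1$ there. For a closed subspace $V$, the map $P_V$ is continuous, $P_V(tx)=tP_Vx$ for real $t$, and $\norm{P_Vx}\le2\norm{x}$. Moreover, $P_Vx=0$ if and only if $Jx$ vanishes on $V$.

The next lemma will replace a uniqueness theorem for differential equations.

\begin{lemma}\label{lem:proj}
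Let $K$ be closed and convex, and let $y\colon[t_0,t_1]\to X$ be absolutely continuous. If $(d_K\circ y)'=-\norm{\dot y}$ almost everywhere and $y(t_1)\in K$, then $y(t_1)=P_Ky(t_0)$.
\end{lemma}
\begin{proof}
We have $\norm{y(t_1)-y(t_0)}\le\int_{t_0}^{t_1}\norm{\dot y}=d_K(y(t_0))$.
\end{proof}

We also need two known results.

\begin{known}[Kakutani \cite{Ka1}]\label{thC}
A three-dimensional normed space in which every plane is the range of a linear projection of norm one is Euclidean.
\end{known}

\begin{known}[chain rule, see \cite{Co,AGS}]\label{thD}
Let $f$ be a lower semicontinuous convex function on $X$, let $x\in W^{1,2}(0,T;X)$ and $\zeta\in L_2(0,T;X^*)$, and let $\zeta(t)\in\partial f(x(t))$ almost everywhere. Then $f\circ x$ is absolutely continuous on $[0,T]$, and $(f\circ x)'=\pr{\zeta}{\dot x}$ almost everywhere.
\end{known}

\section{Proof of Theorem \ref{th1}}

\head{Auxiliary results}

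A \emph{backward orbit} of a sequence $K_1,K_2,\dots$ of nonempty closed convex sets is a sequence $(z_j)$ such that $z_j=P_{K_j}z_{j+1}$ for all $j\ge1$. A sequence that satisfies this relation for all large $j$ extends to a backward orbit. The absence of backward orbits is preserved when all the sets are multiplied by the same positive number.

In the following construction a point is pushed off the origin in ever new directions. This idea goes back to the examples of Kakutani \cite{Ka2} and Dieudonn\'e \cite{Di}.

\begin{lemma}\label{lem:orbit}
If $X$ is expansive, then there are $\vartheta\in(0,1)$ and nonempty closed convex sets $K_j\subset\vartheta^jB$, $j\ge1$, that have no backward orbit.
\end{lemma}
\begin{proof}
Repeating the product $P_{V_m}\cdots P_{V_1}$ several times, we may assume that $\la\ge16$. Take a basic sequence in $Y$, and let $Y_n$ be the closed span of its terms from the $n$th on. The subspaces $Y_n$ decrease strictly, and $\bigcap_nY_n=\{0\}$. Choose a unit vector $e_n\in Y_n$ at distance $1$ from $Y_{n+1}$.

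Put $M=m+2$. For $n\ge1$ let $K_{nM},K_{nM-1},\dots,K_{(n-1)M+1}$ be, in this order, the sets
$$2^{-n-1}\bigl(2^{-n}e_n+(Y_{n+1}\cap B)\bigr),\quad V_1\cap2^{m-n}B,\ \dots,\ V_m\cap2^{m-n}B,\quad Y_n\cap2^{-n}B.$$
Then $K_j\subset2^m\vartheta^jB$ with $\vartheta=2^{-1/M}$. The factor $2^m$ can be removed by scaling, so it remains to exclude a backward orbit.

Suppose that $(z_j)$ is one, and put $u_n=2^nz_{(n-1)M+1}\in Y_n\cap B$. Let us follow the point $2^{-n-1}u_{n+1}$ through the $M$ projections listed above. By the choice of $e_n$, the first of them takes it to $2^{-n-1}w_n$, where
$$w_n=u_{n+1}+2^{-n}e_n\in Y_n .$$
This point has norm at most $2^{-n}$. Since $\norm{P_Vx}\le2\norm{x}$, the next $m$ projections act on it as $P_{V_1},\dots,P_{V_m}$ do, and so they multiply it by $\la$. The last projection is radial on $Y_n$. Hence
\begin{equation}\label{rec}
u_n=\min\Bigl\{\frac\la2,\frac1{\norm{w_n}}\Bigr\}\,w_n .
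\end{equation}

We have $\norm{w_n}\ge2^{-n}$ and $\norm{w_n}\ge\norm{u_{n+1}}-2^{-n}$. Adding these inequalities gives $\norm{w_n}\ge\norm{u_{n+1}}/2$. By \eqref{rec},
$$\norm{u_n}\ge2^{-n},\qquad \norm{u_n}\ge\min\{1,4\norm{u_{n+1}}\}.$$
Thus $\norm{u_n}\ge\min\{1,4^{k-n}2^{-k}\}$ for all $k\ge n$, and therefore $\norm{u_n}=1$ for every $n$. Now \eqref{rec} gives $u_n=w_n/\norm{w_n}$, whence $\norm{u_n-u_{n+1}}\le2^{1-n}$. So the sequence $(u_n)$ converges to a unit vector that belongs to every $Y_n$. This is a contradiction.
\end{proof}

\head{Proof of the main assertion}

Take the sets from Lemma \ref{lem:orbit}, and put $r_j=2\vartheta^j$ and $t_j=3\sum_{i\ge j}r_i$. Then $K_{j+1}\subset K_j+r_jB$, and the Hausdorff distance between these two sets is at most $2r_j$. Define
\begin{align*}
C(t_{j+1}+2r_j\sigma)&=(1-\sigma)K_{j+1}+\sigma(K_j+r_jB), &&\sigma\in[0,1],\\
C(t)&=K_j+(t_j-t)B, &&t\in[t_j-r_j,t_j].
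\end{align*}
Put $C(t)=\{0\}$ for $t\le0$ and $C(t)=K_1$ for $t\ge t_1$. These sets are convex, weakly compact and contained in $3B$, and the family is $1$-Lipschitz.

Suppose that $x$ solves \eqref{sweep} on $[0,\e]$, and let $t_j\le\e$. On $[t_{j+1},t_j-r_j]$ the sets increase, so $x(t-h)\in C(t)$ for small $h>0$. At almost every $t$ in this interval we get $\pr{-J\dot x(t)}{x(t-h)-x(t)}\le0$. Dividing by $h$ and letting $h\to0$ gives $\norm{\dot x(t)}^2\le0$. Thus $x$ is constant on this interval.

Next consider $t\in(t_j-r_j,t_j)$ at which \eqref{sweep} holds. If $\dot x(t)\ne0$, then $x(t)$ lies on the boundary of $C(t)=\{d_{K_j}\le t_j-t\}$, and $-J\dot x(t)=\norm{\dot x(t)}\,d'_{K_j}(x(t))$. Therefore $(d_{K_j}\circ x)'(t)=-\norm{\dot x(t)}$. This equality also holds if $\dot x(t)=0$. Since $x(t_j)\in K_j$, Lemma \ref{lem:proj} gives $x(t_j)=P_{K_j}x(t_{j+1})$ for all large $j$. This contradicts Lemma \ref{lem:orbit}. \qed

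\section{Proof of Theorem \ref{th2}}

\head{Auxiliary results}

\begin{lemma}\label{lem:cycle}
Let $E$ be a smooth, strictly convex, non-Euclidean space of dimension three. Then there are a vector $e\ne0$, subspaces $V_1,\dots,V_m$ with $V_m=\R e$, and a number $\la>1$ such that $P_{V_m}\cdots P_{V_1}e=\la e$.
\end{lemma}
\begin{proof}
Every plane in $E$ has the form $\ker Ju$ with $\norm{u}=1$. The metric projection onto it is the linear map $y\mapsto y-\pr{Ju}{y}u$. Let $\mathcal S$ consist of the identity and all finite products of these maps.

Suppose that $\mathcal S$ is bounded. Then $|y|=\sup_{T\in\mathcal S}\norm{Ty}$ is a norm in which all the above projections have norm one. By Theorem \ref{thC} this norm is Euclidean, and so the projections are orthogonal. Hence $\ker Ju=u^\perp$ for every $u\ne0$. It follows that $\norm{\cdot}$ is constant on the Euclidean unit sphere, contrary to the assumption.

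Thus there are $e\in E$ and $T_n\in\mathcal S$ such that $\norm{T_ne}\to\infty$. We may assume that $T_ne/\norm{T_ne}\to w$. If $\pr{Jw}{e}\ne0$, put $Q=P_{\R e}$. Otherwise put $g=w+e$ and $Q=P_{\R e}P_{\R g}$. In the second case $\pr{Jw}{g}=1$. Also $\pr{Jg}{e}>0$, because the strictly convex function $\norm{w+te}^2$ has its minimum at $t=0$. In both cases $Qw\ne0$.

The map $Q$ is continuous and homogeneous, so $QT_ne=\la_ne$ with $|\la_n|\to\infty$. The product $(QT_n)^2$ with large $n$ has the required property.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $E$ be a non-Euclidean normed space with $\dim E\ge3$, and let $Y$ be an infinite-dimensional Banach space. Suppose that there is a bilinear map $(a,y)\mapsto a\otimes y$ from $E\times Y$ to $X$ such that
\begin{equation}\label{cross}
\norm{a\otimes y}=\norm{a}\norm{y},\qquad
\Bigl\|\sum_ia_i\otimes y_i\Bigr\|\ge\Bigl\|\sum_i\pr{p}{y_i}a_i\Bigr\|
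\end{equation}
for all finite sums and all $p\in Y^*$ with $\norm{p}\le1$. Then $X$ is expansive.
\end{lemma}
\begin{proof}
The parallelogram law fails for some pair of vectors of $E$, so we may assume that $\dim E=3$. The space $E$ embeds isometrically in $X$, and hence it is smooth and strictly convex.

For a subspace $V\subset E$ let $\widetilde V$ be the closed span of the vectors $v\otimes y$ with $v\in V$ and $y\in Y$. Let $\norm{y}=\norm{p}=\pr{p}{y}=1$. For any $v_i\in V$ and $y_i\in Y$,
$$\Bigl\|a\otimes y-\sum_iv_i\otimes y_i\Bigr\|\ge\Bigl\|a-\sum_i\pr{p}{y_i}v_i\Bigr\|\ge\norm{a-P_Va}=\norm{a\otimes y-(P_Va)\otimes y}.$$
Thus $P_{\widetilde V}(a\otimes y)=(P_Va)\otimes y$. With the data of Lemma \ref{lem:cycle}, the product $P_{\widetilde V_m}\cdots P_{\widetilde V_1}$ acts on the subspace $e\otimes Y$ as multiplication by $\la$.
\end{proof}

Let $F$ be $\R^d$ with a norm that is invariant under changes of signs of the coordinates. We write $F(Y)$ for $Y^d$ with the norm $\norm{(\norm{y_1},\dots,\norm{y_d})}_F$. The map $a\otimes y=(a_1y,\dots,a_dy)$ satisfies \eqref{cross}. Therefore
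\begin{equation}\label{FY}
\text{$F(Y)$ is expansive if $d\ge3$, $F$ is non-Euclidean and $\dim Y=\infty$,}
\end{equation}
provided that it is uniformly convex and uniformly smooth.

\head{Proof of the main assertion}

1) The space contains an isometric copy of $\ell_q(E)$, which is isometric to $\ell_q(E_1)$ for $E_1=\ell_q^3(E)$. Since $q\ne2$ or $E$ is not a Hilbert space, $E_1$ is non-Euclidean. For $a\in E_1$ and $y\in\ell_q$ put $a\otimes y=(y_ka)_k$. Then \eqref{cross} follows from H\"older's inequality, and Lemma \ref{lem:tensor} applies.

2) This is a particular case of \eqref{FY}.

3) Let $F$ be the space of real diagonal operators supported on the first $d$ coordinates. It is non-Euclidean for some $d\ge3$. Choose orthonormal vectors $\epsilon_1,\dots,\epsilon_d$ and mutually orthogonal infinite-dimensional subspaces $H_1,\dots,H_d$ of $\ell_2$. For $h_i\in H_i$, the operator $x\mapsto\sum_i(x,h_i)\epsilon_i$ has singular values $\norm{h_i}$. These operators form an isometric copy of $F(\ell_2)$, and \eqref{FY} applies.

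4) Realize $X$ on $[0,1]\times\Omega$, where $\Omega$ is a standard probability space carrying a sequence of independent standard Gaussian variables. Let $H\subset L_2(\Omega)$ be their closed span, and let $\xi$ be one of them. For a step function $a$ on $[0,1]$ and a function $h$ on $\Omega$, we write $ah$ for their product.

Split a set $S\subset\Omega$ into two halves $S_1,S_2$ of equal measure, and put $u=a1_{S_1}$, $v=a1_{S_2}$. Then $\norm{u+v}=\norm{u-v}\le2\norm{v}$. Uniform convexity, applied to $u+v$ and $u-v$, gives $\norm{u}\le\beta\norm{u+v}$ with $\beta=1-\delta_X(1)<1$. Hence $\norm{a1_S}\le\beta^k\norm{a}$ whenever $S$ has measure at most $2^{-k}$. Now $|\xi|\le\sum_{k\ge0}1_{\{|\xi|>k\}}$, the set $\{|\xi|>k\}$ has measure at most $2^{-k}$, and $|\xi|>1/2$ on a set of measure at least $1/2$. Therefore
\begin{equation}\label{gauss}
\norm{a}/4\le\norm{a\xi}\le\norm{a}/(1-\beta).
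\end{equation}

Let $\Delta_1,\dots,\Delta_d$ be the dyadic intervals of length $1/d$, where $d=2^n\ge4$. Let $F_d$ be the span of their indicators with the norm $a\mapsto\norm{a\xi}$. For $h_i\in H$, the function $\sum_i1_{\Delta_i}h_i$ has the same distribution as $\sum_i\norm{h_i}_{L_2}1_{\Delta_i}\xi$. So $X$ contains $F_d(H)$ isometrically, and \eqref{FY} applies unless all the spaces $F_d$ are Euclidean. In that case the invariance under permutations and changes of signs gives $\norm{a\xi}=\norm{\xi}\norm{a}_{L_2}$ for all dyadic step functions $a$. These functions are dense in the reflexive space $X$. By \eqref{gauss}, $X$ is $L_2$ with an equivalent norm, which was excluded. \qed

\section{Proof of Theorem \ref{th3}}

The idea is to use one coordinate of the space as a clock. While the clock runs through a short interval, the other coordinates are forced to perform one of the projections of Lemma \ref{lem:orbit}.

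\head{Auxiliary results}

Put $\alpha=1/(q-1)$. Let $Z$ be uniformly convex and uniformly smooth, and let $g(s,y)$ be a $C^1$ function on $\R\times Z$ with partial derivatives $g_s$ and $g_y$. We call a Lipschitz curve $y(s)$ in $Z$ a \emph{$g$-path} if for almost every $s$ the functional $\zeta=g_y(s,y(s))$ satisfies
\begin{equation}\label{gpath}
\pr{\zeta}{y'}=-\norm{\zeta}\norm{y'},\qquad(\norm{\zeta}/2)^\alpha\le\norm{y'}\le(2\norm{\zeta})^\alpha .
\end{equation}

\begin{lemma}\label{lem:trap}
Let $Z$ be expansive and $\e>0$. There are $\eta>0$ and a convex function $g\in C^1(\R\times Z)$, with $|g_s|\le\e$ and $\norm{g_y}\le\e$, such that for $s_0\le-1$ there is no $g$-path on $[s_0,1]$ with $\norm{y(s_0)}\le\eta$.
\end{lemma}
\begin{proof}
Take $\vartheta$ from Lemma \ref{lem:orbit}. Put $\theta=\sqrt\vartheta$, $c=(1-\theta)/6$, $A=2/(1-\theta^2)$, and
$$h_j=A\eta\theta^{2j},\qquad \kappa_j=2\Bigl(\frac{h_j}{c\theta^j}\Bigr)^{1/\alpha},\qquad\kappa=\sum_{j\ge0}\kappa_j .$$
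Since $\kappa\to0$ as $\eta\to0$, we can choose $\eta$ so small that
\begin{equation}\label{small}
\kappa\le\e,\qquad(A+1)\eta\le c,\qquad\eta+(2\kappa)^\alpha<c\theta .
\end{equation}
Multiply the sets of Lemma \ref{lem:orbit} by $\eta$, so that $K_j\subset\eta\theta^{2j}B$. Add the set $K_0=\{0\}$, and write $d_j=d_{K_j}$.

\emph{Step 1: the function $g$.} Let $W_0=[-1,-\theta]$ and $W_j=[\theta^{j+1},\theta^j]$ for $j\ge1$. Let $I_j$ be the middle third of $W_j$; its length is $2c\theta^j$. If $s$ is not an interior point of $W_j$, then
\begin{equation}\label{far}
d_{I_j}(s)\ge2c\max\{|s|,\theta^j\}\ge c|s|+c\theta^j .
\end{equation}
Let $\chi_j$ be the convex $C^1$ function on $\R$ that vanishes for $r\le0$ and satisfies
$$\chi_j'(r)=\min\bigl\{1,(r/h_j)^{1/(2\alpha)}\bigr\}\quad\text{for } r\ge0.$$
Note that $\chi_j(r)\ge r-h_j$. Define
$$b_j(s)=\chi_j(d_{I_j}(s)),\qquad w_j(s,y)=b_j(s)+\chi_j\bigl(d_j(y)-b_j(s)\bigr),\qquad g=\sum_{j\ge0}\kappa_jw_j .$$
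The function $(d,b)\mapsto b+\chi_j(d-b)$ is convex and nondecreasing in each variable, so $w_j$ is convex. We have
$$(w_j)_y=\chi_j'(d_j-b_j)\,d_j'\quad\text{for } y\notin K_j,\qquad (w_j)_y=0\quad\text{for } y\in K_j .$$
This derivative is continuous, because $b_j\ge0$ and $\chi_j'(0)=0$. Hence $w_j$ is of class $C^1$. Both of its partial derivatives have norm at most $1$, and $0\le w_j\le|s|+\norm{y}+2$. So $g$ is a convex $C^1$ function whose partial derivatives have norm at most $\kappa\le\e$.

Suppose that $\norm{y}\le c|s|$ and that $s$ is not an interior point of $W_j$. By \eqref{small} and \eqref{far},
$$d_j(y)\le c|s|+\eta\theta^{2j}\le c|s|+c\theta^j-h_j\le b_j(s).$$
Consequently,
\begin{equation}\label{off}
(w_j)_y(s,y)=0\quad\text{if }\norm{y}\le c|s|\text{ and }s\notin\operatorname{int}W_j .
\end{equation}

\emph{Step 2: one interval.} Let $y$ be a $g$-path that satisfies $\norm{y(s)}\le c|s|$ on $W_j$, and put $d(s)=d_j(y(s))$. By \eqref{off}, only the $j$th term contributes to $g_y$ along $y$ on $W_j$. Thus \eqref{gpath} gives
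\begin{equation}\label{decr}
d'=-\norm{y'}\quad\text{almost everywhere on }W_j .
\end{equation}
Suppose in addition that $d\le h_j$ at the left end of $W_j$. On $I_j$ we have $b_j=0$, and so
$$\norm{y'}\ge(\kappa_j/2)^\alpha\sqrt{d/h_j}=\sqrt{h_jd}\big/(c\theta^j).$$
As long as $d>0$, the function $\sqrt d$ decreases on $I_j$ at a rate of at least $\sqrt{h_j}/(2c\theta^j)$. Hence $d=0$ at the right end of $I_j$, and then also at the right end of $W_j$. By Lemma \ref{lem:proj}, the value of $y$ at the right end of $W_j$ is the metric projection onto $K_j$ of its value at the left end.

\emph{Step 3: the whole path.} Suppose that $y$ is a $g$-path on $[s_0,1]$ with $\norm{y(s_0)}\le\eta$. Its speed is at most $(2\kappa)^\alpha$.

For $s\le-1$ the path is at rest as long as $\norm{y}<c$, by \eqref{off}. Hence $y(-1)=y(s_0)$. By \eqref{small} we have $\norm{y(s)}<c\theta\le c|s|$ on $W_0$, and $\norm{y(-1)}\le h_0$. So Step 2 gives $y(-\theta)=0$. On $[-\theta,0)$ the path is at rest as long as $\norm{y}<c|s|$. Therefore $y(0)=0$, and $\norm{y(s)}\le(2\kappa)^\alpha s\le cs$ for $s\ge0$. In particular, \eqref{decr} holds for every $j\ge1$.

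Put $z_j=y(\theta^j)$. By \eqref{decr},
$$\norm{z_j}\le d_j(z_j)+\eta\theta^{2j}\le d_j(z_{j+1})+\eta\theta^{2j}\le\norm{z_{j+1}}+2\eta\theta^{2j}.$$
Since $z_j\to0$, summation gives $\norm{z_{j+1}}\le A\eta\theta^{2j+2}$. Hence
$$d_j(z_{j+1})\le(A\theta^2+1)\eta\theta^{2j}\le h_j .$$
Now Step 2 gives $z_j=P_{K_j}z_{j+1}$ for all $j\ge1$. This contradicts Lemma \ref{lem:orbit}.
\end{proof}

\begin{lemma}\label{lem:sum}
Both conclusions of Theorem \ref{th3} hold if there is a norm-one projection $\Pi$ of $X$ onto an isometric copy of
$$X_1=(\R\oplus\R\oplus Z_1\oplus Z_2\oplus\cdots)_{\ell_q},$$
where all the spaces $Z_i$ are expansive.
\end{lemma}
\begin{proof}
We write the points of $X_1$ as $x=(r,s,y_1,y_2,\dots)$.

1) Let $C_i$ be the family given by Theorem \ref{th1} in $Z_i$, and let $(\tau_i)$ enumerate the rational numbers. Put
$$C(t)=\{(0,0,y_1,y_2,\dots):\ y_i\in2^{-i}C_i(t-\tau_i)\ \text{for all } i\}.$$
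These sets are bounded, closed and convex, and the family is $1$-Lipschitz. Suppose that $x$ solves \eqref{sweep} on an interval, and let $\tau_i$ be an interior point of this interval. The restriction of $J\dot x$ to $Z_i$ is a positive multiple of the functional $J\dot y_i$ of that space. Hence $t\mapsto2^iy_i(\tau_i+t)$ solves the sweeping process for $C_i$ for small $t\ge0$. This is impossible.

2) First let $X=X_1$. Apply Lemma \ref{lem:trap} to $Z_i$ with $\e=2^{-i-1}$, and denote the result by $\eta_i$ and $g^{i}$. For an interval $\Delta_i=[m_i-l_i,m_i+l_i]$ put
$$g_i(s,y)=l_i\,g^{i}\bigl((s-m_i)/l_i,\ y/l_i\bigr).$$
The bounds on the derivatives are unchanged. By scaling,
\begin{equation}\label{trap}
\text{there is no $g_i$-path on $[s_0,\max\Delta_i]$ with $s_0\le\min\Delta_i$ and $\norm{y(s_0)}\le l_i\eta_i$.}
\end{equation}
For odd $i$, let $\Delta_i$ run through all nondegenerate intervals with rational ends, each of them infinitely many times. For even $i$, take $l_i=i/\eta_i$ and $\min\Delta_i=i$. Define
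$$f(x)=-r-s+\sum_{i\ge1}\bigl(g_i(s,y_i)-g_i(0,0)\bigr),\qquad e=(1,0,0,\dots).$$
The series of the derivatives converges uniformly. So $f$ is a convex $C^1$ function that satisfies (a), and
$$\norm{f'}\le3,\qquad -3/2\le f_s\le-1/2 .$$

Let $x$ be a descent curve of $f$, and put $\zeta_i=(g_i)_y(s,y_i)$. By the equality case of H\"older's inequality, for almost every $t$ there is $\beta\ge0$ such that
$$\norm{\dot x}=\beta\norm{f'}^\alpha,\quad \dot s=\beta|f_s|^\alpha,\quad\norm{\dot y_i}=\beta\norm{\zeta_i}^\alpha,\quad\pr{\zeta_i}{\dot y_i}=-\norm{\zeta_i}\norm{\dot y_i}.$$
In particular,
\begin{equation}\label{clock}
\norm{\dot x}\le6^\alpha\dot s .
\end{equation}
Hence $x(t)$ is a Lipschitz function of $s(t)$. The times at which $\dot s=0$ or the above relations fail are mapped by the absolutely continuous function $s(t)$ to a null set. So for almost every value of $s$ we have $dy_i/ds=\dot y_i/\dot s$, and this vector has norm $(\norm{\zeta_i}/|f_s|)^\alpha$. Thus $y_i$, as a function of $s$, is a $g_i$-path.

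For a nondegenerate interval $\Delta$ with rational ends, let $G_\Delta$ be the set of points such that $\norm{y_i}<l_i\eta_i$ for at least one $i$ with $\Delta_i=\Delta$. This set is open. It is dense because it contains every point with finitely many nonzero components. Put $G=\bigcap_\Delta G_\Delta$. This is a dense $G_\delta$ set, and $G+\R e=G$. Along a nonconstant descent curve the coordinate $s$ runs through a nondegenerate interval, by \eqref{clock}, and this interval contains some $\Delta$. By \eqref{trap} the curve cannot start in $G_\Delta$. This proves (b).

Given $x_0$, take an even $i\ge\norm{x_0}$. By \eqref{trap}, the coordinate $s$ stays below $\max\Delta_i$ along every descent curve that starts at $x_0$. Now (c) follows from \eqref{clock}.

In the general case take the function $f\circ\Pi$ and the set $\Pi^{-1}(G)$, which is a dense $G_\delta$ set because $\Pi$ is open. A functional of the form $\Pi^*\zeta$ attains its norm on $X_1$. By strict convexity, every descent curve $x$ of $f\circ\Pi$ therefore has $\dot x\in X_1$ almost everywhere. So $\Pi x$ is a descent curve of $f$ and differs from $x$ by a constant vector. Properties (a)--(c) follow.
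\end{proof}

\head{Proof of the main assertion}

The space $\ell_q(E)$ is isometric to $(E\oplus E\oplus\ell_q(E)\oplus\ell_q(E)\oplus\cdots)_{\ell_q}$. There is a norm-one projection of $E$ onto a line, and $\ell_q(E)$ is expansive by Theorem \ref{th2}. So Lemma \ref{lem:sum} applies with $Z_i=\ell_q(E)$. \qed

\section{Proof $1\Rightarrow2$ in Theorem \ref{th4}}

If $q\ne2$, choose a line in each $E_k$. These lines span a copy of $\ell_q$ that is the range of a norm-one projection, and Theorem \ref{th3} shows that statement 1 fails.

Now let $q=2$, and suppose that $a(E_k)$ does not tend to zero. Then there are $a_0>0$ and planes $F_k\subset E_k$ with $a(F_k)\ge a_0$ for all $k$ in an infinite set $\mathcal K$. Identify each $F_k$ with $\R^2$ by means of an Auerbach basis. Passing to a subset of $\mathcal K$, we may assume that their norms converge locally uniformly to the norm of a plane $F$. This plane inherits the bounds on the moduli of $X$, so it is smooth and strictly convex. The duality maps then converge locally uniformly as well, and $a(F)\ge a_0$. Thus $F$ is non-Euclidean.

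We claim that the sum of the spaces $E_k$ over any infinite subset of $\mathcal K$ is expansive. Splitting the subset into pairs, we see that this sum contains the $\ell_2$-sum of infinitely many of the spaces $D_k=F_k\oplus_2\R$. They converge to $D=F\oplus_2\R$. Let $e$, $V_1,\dots,V_m$ and $\la$ be given by Lemma \ref{lem:cycle} for $D$. By uniqueness of nearest points, the metric projections onto $V_i$ in $D_k$ converge locally uniformly to those in $D$. Since $V_m=\R e$, their product in $D_k$ maps $e$ to $\la_ke$, where $\la_k\to\la$.

Fix $\la'\in(1,\la)$ and discard the finitely many $k$ with $\la_k\le\la'$. In $D_k$ we have $P_{\R e}P_{\R g}e=\mu(g)e$, where $\mu$ is continuous on $D_k\setminus\{0\}$. Also $\mu(e)=1$, and $\mu(g)=0$ if $\pr{Je}{g}=0$. So there is $g_k$ with $\mu(g_k)=\la'/\la_k$. Appending the projections onto $\R g_k$ and $\R e$, we obtain in each $D_k$ a product of $m+2$ metric projections that maps $e$ to $\la'e$. The metric projection onto an $\ell_2$-sum of subspaces acts coordinatewise. Hence a product of $m+2$ metric projections acts as multiplication by $\la'$ on the $\ell_2$-sum of the lines $\R e$. This proves the claim.

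Finally, split $\mathcal K$ into two single indices and infinitely many infinite sets. Lemma \ref{lem:sum} applies, and statement 1 fails. \qed

\section{Proof $2\Rightarrow1$ in Theorem \ref{th4}}

We use the implicit Euler scheme. The new point is the compactness in Step 2; the other two steps follow the usual method of \cite{Co,AGS}. The letter $c$ denotes constants that do not depend on $\tau$, $N$ or $t$.

\emph{Step 1: the scheme.} Let $\tau=T/n$ and $x^0=x_0$, and let $x^k$ minimize $f(x)+\norm{x-x^{k-1}}^2/(2\tau)$. Let $x_\tau$ be the piecewise affine curve with $x_\tau(k\tau)=x^k$, and put $\bar x_\tau=x^k$ on $((k-1)\tau,k\tau]$. Then $-J\dot x_\tau\in\partial f(\bar x_\tau)$ almost everywhere. In particular, $f(x^k)$ is nonincreasing in $k$, and
\begin{equation}\label{energy}
\int_0^T\norm{\dot x_\tau}^2\le f(x_0)-f(x_\tau(T)).
\end{equation}
Since $f$ has an affine minorant, $\dot x_\tau$ is bounded in $L_2(0,T;X)$. Hence the curves are uniformly bounded and $\norm{\bar x_\tau-x_\tau}\le c\sqrt\tau$. Along a subsequence,
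$$\dot x_\tau\to\dot x\quad\text{and}\quad -J\dot x_\tau\to\zeta\quad\text{weakly in }L_2,$$
and $x_\tau(t)\to x(t)$ weakly for every $t$.

\emph{Step 2: strong convergence.} The subgradient inequality gives
$$\pr{J\dot x_\tau}{\bar x_\tau-x}\le f(x)-f(\bar x_\tau).$$
By weak lower semicontinuity of $f$ and Fatou's lemma, for every $t$ we have
\begin{equation}\label{mono}
\limsup_{\tau\to0}\int_0^t\pr{J\dot x_\tau}{x_\tau-x}\le0 .
\end{equation}
Let $Q=Q_N$ be the coordinate projection onto the summands with $k>N$. In an $\ell_2$-sum the map $J$ acts coordinatewise. Since $I-Q$ has finite rank, $(I-Q)(x_\tau-x)\to0$ in $L_2(0,T;X)$. So \eqref{mono} implies
$$\limsup_{\tau\to0}\int_0^t\pr{JQ\dot x_\tau}{Qx_\tau}\le c\norm{Qx}_{L_2}.$$
Put $a_N=\sup_{k>N}a(E_k)$. By the Cauchy--Schwarz inequality,
$$\pr{JQu}{Qv}\le\pr{JQv}{Qu}+a_N\norm{u}\norm{v}\qquad\text{for all } u,v\in X.$$
The derivative of $\frac12\norm{Qx_\tau}^2$ equals $\pr{JQx_\tau}{Q\dot x_\tau}$. Therefore
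$$\limsup_{\tau\to0}\norm{Q_Nx_\tau(t)}^2\le\norm{Q_Nx_0}^2+c\norm{Q_Nx}_{L_2}+c\,a_N .$$
The right-hand side tends to zero as $N\to\infty$. Together with the weak convergence, this shows that $x_\tau(t)\to x(t)$ in norm for every $t$.

\emph{Step 3: the limit.} Now $\bar x_\tau\to x$ strongly in $L_2(0,T;X)$. The graph of the subdifferential is closed under strong--weak convergence in $L_2$, so $\zeta\in\partial f(x)$ almost everywhere. By \eqref{energy} and Theorem \ref{thD},
$$\tfrac12\norm{\dot x}_{L_2}^2+\tfrac12\norm{\zeta}_{L_2}^2\le\limsup_{\tau\to0}\int_0^T\norm{\dot x_\tau}^2\le f(x_0)-f(x(T))=\int_0^T\pr{-\zeta}{\dot x}.$$
The inequality $\pr{-\zeta}{\dot x}\le\frac12\norm{\dot x}^2+\frac12\norm{\zeta}^2$ must therefore be an equality almost everywhere. This means that $\zeta=-J\dot x$, and so $x$ solves \eqref{flow}. \qed

\end{document}
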